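\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbf C}
\newcommand{\lL}{\mathcal L}
\newcommand{\bB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\rR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\uU}{\mathcal U}
\newcommand{\qQ}{\mathcal Q}
\newcommand{\spi}{\mathfrak s}
\newcommand{\Ybar}{\overline Y}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\cfl}{\mathcal{CFL}}

\title{Floer Simple Manifolds with Several Boundary Tori and L-Space Regions}
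\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rasmussen and Rasmussen computed the L-space fillings of a Floer simple manifold with one boundary torus from its Turaev torsion and one interior slope. We extend their theorem to any number $n$ of boundary tori. Torsion data at an interior multislope give a finite test for L-space fillings, which is exact on the whole component of the L-space region containing that multislope, and everywhere if $n\le 2$. Every component is order convex. Away from the fillings with $b_1>0$, the L-space region of any manifold is locally a finite union of rational boxes. In contrast with the case $n=1$, the Turaev torsion and an interior multislope need not determine the other components, nor the Floer homology of the fillings.
\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere is an L-space if its Heegaard Floer homology $\hfhat$ has dimension $|H_1|$. (Our coefficients are always $\F=\Z/2$.) The conjecture of Boyer, Gordon and Watson \cite{BGW} has drawn attention to the problem of deciding which Dehn fillings of a given manifold are L-spaces. For a manifold with one boundary torus and more than one L-space filling, Rasmussen and Rasmussen \cite[Theorem 1.6]{RR} showed that these fillings form an interval, and computed it from the Turaev torsion and one interior slope.

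We consider the same problem for a compact connected oriented three-manifold $Y$ whose boundary consists of $n$ tori $\partial_1Y,\dots,\partial_nY$, with $b_1(Y)=n$. The set of multislopes
$$Sl(Y)=\prod_i\mathbb P H_1(\partial_iY;\Q)$$
is the set of rational points of the torus $Sl_\R(Y)=\prod_i\mathbb PH_1(\partial_iY;\R)$. A \emph{box} is a product of intervals. Let $\bB\subset Sl_\R(Y)$ be the set of multislopes whose $n$ classes are linearly dependent in $H_1(Y;\R)$. Its rational points are the $\alpha$ for which the filling $Y(\alpha)$ has $b_1>0$. For $A\subset Sl(Y)$, let $A^\circ$ be the largest open subset of $Sl_\R(Y)$ whose rational points all lie in $A$.

\begin{definition}
The \emph{L-space region} $\lL(Y)$ is the set of $\alpha\in Sl(Y)$ for which $Y(\alpha)$ is an L-space. We call $Y$ \emph{Floer simple} if $\lL^\circ(Y)\neq\emptyset$.
\end{definition}

For $n=1$ this agrees with the notion in \cite{RR}. Fix a rational $\mu\in\lL^\circ(Y)$. Let $L=K_1\cup\dots\cup K_n$ be the core link in $\Ybar=Y(\mu)$, with meridians $\mu_i$ and longitudes $\lambda_i$, where $\mu_i\cdot\lambda_i=1$. Let $Y_i$ be the exterior of $K_i$ in $\Ybar$. The set $\sS=\mathrm{Spin}^c(Y,\partial Y)$ is an affine copy of $H_1(Y)$, and forgetting the other components gives a map $\pi_i:\sS\to\mathrm{Spin}^c(Y_i,\partial Y_i)$.

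Each $K_i$ is a Floer simple knot, so the support $S_i$ of $\hfk(K_i)$ meets each $\mu_i$-orbit exactly once. By \cite{FJR}, $S_i$ is the support of $(1-[\mu_i])\tau(Y_i)$, where the Turaev torsion $\tau$ is regarded as a function on relative $\mathrm{Spin}^c$ structures.

\begin{definition}
The \emph{coloring} of $(Y,\mu)$ consists of the functions $a_i:\sS\to\Z$ defined by $\pi_i(\spi)-a_i(\spi)\mu_i\in S_i$.
\end{definition}

Note that $a_i(\spi+\mu_j)=a_i(\spi)+\delta_{ij}$. We call $Y$ \emph{linked} if the graph which joins $i$ to $j$ when $\mathrm{lk}(K_i,K_j)\ne0$ is connected. This says that the kernel of $H_1(\partial Y;\Q)\to H_1(Y;\Q)$ does not split along a partition of the boundary tori, so it does not depend on $\mu$.

\begin{prop}\label{Prop:Linked}
If $Y$ is linked, then the coloring is determined up to translation by $\mu$, the map $H_1(\partial Y)\to H_1(Y)$, and $\tau(Y)$.
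\end{prop}

From the coloring we build a chain complex for each $\alpha\in Sl(Y)$. Any component with $\alpha_i=\mu_i$ is first filled in and forgotten, so we may write $\alpha_i=p_i\mu_i+q_i\lambda_i$ with $q_i>0$. Let $V_\alpha$ be the quotient of $\sS\times\Z^n$ by the relations $(\spi+\mu_i,k)\sim(\spi,k+q_ie_i)$, and put
$$g_i(\spi,k)=(\spi+\lambda_i,\,k+p_ie_i),\qquad a_i(\spi,k)=a_i(\spi)+\lfloor k_i/q_i\rfloor .$$
The $g_i$ generate an action of $\Z^n$, written $\xi\mapsto g^z\xi$. We will prove that
\begin{equation}\label{Eq:Cocycle}
a_i(\spi)+a_j(\spi+\lambda_i)=a_j(\spi)+a_i(\spi+\lambda_j).
\end{equation}
Hence for $\xi\in V_\alpha$ there is a \emph{weight function} $w_\xi:\Z^n\to\Z$ with $w_\xi(0)=0$ and $w_\xi(z+e_i)=w_\xi(z)-a_i(g^z\xi)$. For $I\subset\{1,\dots,n\}$, think of $(\xi,I)$ as a cube with vertices $g^z\xi$, $z\in\{0,1\}^I$, and facets $(\xi,I\setminus i)$ and $(g_i\xi,I\setminus i)$, $i\in I$.

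\begin{definition}\label{Def:Lattice}
The complex $\CC(\alpha)$ has basis the cubes $(\xi,I)$, in degree $n-|I|$. The differential of a cube is the sum of those facets which contain one of its vertices of greatest weight. The homology is denoted $\HH(\alpha)$, and
$$\rR(Y,\mu)=\{\alpha\in Sl(Y)\setminus\bB \mid \dim\HH(\alpha)=|H_1(Y(\alpha))|\}.$$
\end{definition}

Computing $\HH(\alpha)$ is a finite problem in linear algebra (Lemma~\ref{Lem:Finite}). Our main result is

\begin{theorem}\label{Thm:Main}
Let $Y$ be Floer simple, let $\mu\in\lL^\circ(Y)$ be rational, and let $\cC$ be the component of $\lL^\circ(Y)$ containing $\mu$.
\begin{enumerate}
\item For all rational $\alpha\notin\bB$ we have $\dim\hfhat(Y(\alpha))\le\dim\HH(\alpha)$. In particular $\rR(Y,\mu)\subset\lL(Y)$.
\item $\cC$ is the component of $\rR^\circ(Y,\mu)$ containing $\mu$, and every rational point of $\overline{\cC}\setminus\bB$ lies in $\rR(Y,\mu)$.
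\item Equality holds in \textup{(1)} if $\alpha$ differs from some point of $\cC$ in at most two coordinates. In particular $\lL(Y)=\rR(Y,\mu)$ if $n\le2$.
\end{enumerate}
\end{theorem}

When $n=1$, the sign of $a_1$ is the red, black or blue color of \cite[Section 3.2]{RR}. Membership in $\rR$ is then the condition of being properly colored, from which their interval is computed.

\subsection{The shape of the L-space region}
The word ``interval'' also has a counterpart for all $n$. The orientation of $Y$ orients each circle $\mathbb PH_1(\partial_iY;\R)$, so the universal cover $\R^n$ of $Sl_\R(Y)$ carries the product partial order.

\begin{theorem}\label{Thm:Convex}
Let $\widetilde\cC\subset\R^n$ be a component of the preimage of $\lL^\circ(Y)$. If $\theta,\theta'\in\widetilde\cC$ and $\theta\le\gamma\le\theta'$, then $\gamma\in\widetilde\cC$.
\end{theorem}

The next result does not require $Y$ to be Floer simple.

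\begin{theorem}\label{Thm:Boxes}
Let $\qQ\subset Sl_\R(Y)\setminus\bB$ be a closed box with rational vertices. The sides of $\qQ$ can be cut at finitely many rational slopes so that $\lL(Y)\cap\qQ$ is the set of rational points in a union of closed cells of the resulting grid.
\end{theorem}

The set $\bB$ must be avoided, since L-space regions need not be finite unions of boxes \cite{SR,SZ}.

\subsection{What the torsion does not determine}
One would like the torsion and an interior multislope to determine all of $\lL(Y)$, and the Floer homology of every filling, as they do for $n=1$. Both statements are false.

\begin{theorem}\label{Thm:Borromean}
Let $Y$ be the exterior of the Borromean rings.
\begin{enumerate}
\item There are two parametrizations of $\partial Y$ with the same orientation and the same map to $H_1(Y)$, whose L-space regions have a common interior point but are different.
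\item If $\mu$ is $(2,2,2)$-surgery, then $(-1,-1,-1)$-surgery lies in $\lL(Y)\setminus\rR(Y,\mu)$.
\end{enumerate}
\end{theorem}

Thus ``two'' cannot be replaced by ``three'' in Theorem~\ref{Thm:Main}(3). Recall that genus two mutation is regluing along a closed genus two surface by the hyperelliptic involution.

\begin{theorem}\label{Thm:Mutation}
Suppose the closed manifolds $M$ and $M'$ differ by mutation along a separating surface of genus two. Then $M=Y(\alpha)$ and $M'=Y'(\alpha)$, where $Y$ and $Y'$ are linked Floer simple manifolds with the same homological data, the same Turaev torsion, and a common interior multislope. Consequently the coloring does not determine the $\mathrm{Spin}^c$-graded Floer homology of the fillings.
\end{theorem}

\subsection{Discussion}
The closest earlier results concern two-component L-space links in $S^3$. Y.~Liu \cite{Liu} showed that the Alexander polynomials of the sublinks determine the Floer homology of their integer surgeries. Santoro and Zhou \cite{SZ} extended this to rational surgeries, and Chen, Zemke and Zhou \cite{CZZ} determined the full surgery bimodule. The case $n=2$ of Theorem~\ref{Thm:Main} is a version of this work for general manifolds, and uses Liu's parity argument. See also \cite{GN,BLiu}. For $n\ge3$, graph manifolds were treated by S.~D.~Rasmussen \cite{SR} and plumbed links by Zemke \cite{ZemLat}. Higher differentials obstruct a direct extension of the two-component method: they occur for the Borromean rings \cite{GLLM}, whose link Floer complex is not formal \cite{HSZ}.

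One can also apply \cite{RR} one coordinate at a time, computing a new torsion at each step, as in \cite{SZ}. This explores $\cC$ along paths and yields a weak form of box convexity. Theorem~\ref{Thm:Main} replaces the paths by a single test, and the proof of Theorem~\ref{Thm:Convex} depends on that test. Massoni and Zung \cite{MZ} prove convexity and rationality theorems for the boundary multislopes of foliations transverse to a flow. Theorems~\ref{Thm:Convex} and~\ref{Thm:Boxes} are analogues for L-spaces.

Definition~\ref{Def:Lattice} is N\'emethi's lattice construction \cite{Nemethi} with a new weight function. Our spectral sequence and exact triangles are modeled on those for plumbings in \cite{OSS} and \cite{Greene}.

We have not settled the following question.

\begin{question}
For $n\ge3$, does the coloring determine all of $\lL(Y)$?
\end{question}

The manifold in Theorem~\ref{Thm:Borromean} is not linked, so that theorem does not answer it. By Theorem~\ref{Thm:Mutation}, a positive answer would show that mutation along a separating genus two surface preserves L-spaces. This is a special case of a conjecture of Baldwin and Sivek \cite{BS}.

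\subsection{Organization}
Section~\ref{Sec:Hypercube} constructs a spectral sequence from $\HH(\alpha)$ to $\hfhat(Y(\alpha))$. Section~\ref{Sec:Triangles} proves exact triangles for $\HH$, which restrict the degrees in which it is supported. Theorems~\ref{Thm:Main}, \ref{Thm:Convex} and~\ref{Thm:Boxes} are proved in Section~\ref{Sec:Regions}, and the last two theorems in Section~\ref{Sec:Examples}.

\section{Link Floer homology and the surgery hypercube}\label{Sec:Hypercube}

\subsection{One boundary torus}
We use the following results of \cite[Proposition 1.3, Theorem 1.6, Section 3.1]{RR}. See also \cite{HRW} for a treatment over $\F$.

\begin{theorem}[\cite{RR}]\label{Thm:RR}
If $n=1$, then $\lL(Y)$ is empty, a point, a closed interval with rational endpoints, or the complement of the homological longitude. A slope is interior if and only if the core of the filling is a Floer simple knot.
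\end{theorem}

Applying this in each coordinate in turn, we see that if a box misses $\bB$ and its vertices lie in $\lL(Y)$, then so do all of its rational points.

\begin{proof}[Proof of Proposition~\ref{Prop:Linked}]
Fix $i$, and choose a spanning tree of the linking graph rooted at $i$. Fill in the other components one at a time, always choosing a leaf. When $K_j$ is filled in, it links a remaining component, so it has infinite order in the homology of the new manifold. By the Dehn filling formula \cite[Chapter VII]{Turaev}, the new torsion is obtained, up to sign, by specializing the old one and dividing by $1-[K_j]$, which is not a zero divisor. The formula compares torsions of corresponding Euler structures. So one normalization of $\tau(Y)$ determines all the sets $S_i$ simultaneously.
\end{proof}

\subsection{The hypercube}
Let $L\subset\Ybar$ be any oriented link in a rational homology sphere, with $Y,\sS,\mu_i,\lambda_i$ as before. Write $\lambda_i=\sum_j\Lambda_{ij}\mu_j$ in $H_1(Y;\Q)$, and fix an affine map $s:\sS\to\Q^n$ with $s(\spi+\mu_j)=s(\spi)+e_j$.

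The link Floer complex $\cfl$ is finitely generated and free over $\F[x_1,y_1,\dots,x_n,y_n]$. It is graded by $\sS$, with $x_i$ and $y_i$ of degrees $\mu_i$ and $-\mu_i$. Put $U_i=x_iy_i$. Let $A(\spi,I)$ be the part of $\cfl[x_j^{-1}:j\notin I]$ in degree $\spi$, completed to a complex over $\F[[U_1,\dots,U_n]]$. The $U_i$ are chain homotopic, and the homology of $A(\spi,I)$ has rank one over $\F[[U]]$. Moreover $A(\spi,I)$ is quasi-isomorphic to the corresponding complex for the sublink indexed by $I$, compatibly with the variables indexed by $I$.

We need the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, as extended by Zemke \cite{Zemke} to links in arbitrary closed manifolds.

\begin{theorem}[\cite{MO,Zemke}]\label{Thm:MO}
Suppose $\det\Lambda\neq0$. There is an $\F[[U_1,\dots,U_n]]$-linear differential on $\prod_{\spi,I}A(\spi,I)$ whose homology is the completed $HF^-(Y(\lambda))$. Its components have the form
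$$A(\spi,I)\to A\big(\spi+\textstyle\sum_{j\in J'}\lambda_j,\ I\setminus J\big),\qquad J'\subset J\subset I .$$
For $J=\emptyset$ this is the internal differential. For $J=\{i\}$ the two components are $v_i$, which is localization at $x_i$, and $h_i$, which is localization at $y_i$ followed by a homotopy equivalence. The differential is odd for a $\Z/2$ grading which agrees on each $A(\spi,I)$ with the Maslov grading, up to a shift.
\end{theorem}

Set $U_1=0$, write $\widehat A=A/U_1$, and filter by $|I|$. We obtain a spectral sequence converging to $\hfhat(Y(\lambda))$, with
$$E_1=\prod H(\widehat A(\spi,I)),\qquad d_1=\sum_i(v_i+h_i).$$
It splits over the $|H_1(Y(\lambda))|$ orbits of $\langle\lambda_1,\dots,\lambda_n\rangle$ in $\sS$. In the orbit of $\spi_0$, we identify $(\spi_0+\sum z_j\lambda_j,I)$ with the open cube $z+(0,1)^I\subset\R^n$.

If $s_i(\spi)$ is large, every element of $A(\spi,I)$ is divisible by $x_i$. Then $v_i$ is an isomorphism and $h_i$ is $U_i$ times a chain map. By this and the symmetric statement, there is a constant $c$, independent of the longitudes, such that on $E_1$
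\begin{equation}\label{Eq:Far}
\begin{aligned}
&v_i\text{ is an isomorphism and }h_i=0&&\text{if }s_i>c,\\
&h_i\text{ is an isomorphism and }v_i=0&&\text{if }s_i<-c.
\end{aligned}
\end{equation}

\subsection{Large framings}
Choose signs $\epsilon_i=\pm1$ and integers $N_i\in\{N,N+1\}$. In this subsection we replace $\lambda_i$ by $\lambda_i+\epsilon_iN_i\mu_i$ and change $\Lambda$ accordingly. Let $\Omega=\prod\Omega_i$, where $\Omega_i=(0,1)$ if $\epsilon_i=1$ and $\Omega_i=[0,1]$ if $\epsilon_i=-1$.

\begin{lemma}\label{Lem:Large}
For all large $N$ the following holds. If $s(\spi_0)\in\Lambda[-\frac12,\frac12]^n$, then the $E_2$ term for the orbit of $\spi_0$ is the homology of the subquotient of $E_1$ formed by the cubes in $\Omega$.
\end{lemma}

Every orbit contains such an $\spi_0$, and any given $\spi$ qualifies once $N$ is large.

\begin{proof}
At the lattice point $z$ we have $s=\Lambda(z+u)$ with all $|u_j|\le\frac12$. The diagonal entries of $\Lambda$ are $\epsilon_iN+O(1)$, and the others are fixed. So for large $N$:
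\begin{itemize}
\item[$(\dagger)$] if $z_i\neq0$ and $|z_j|\le|z_i|+1$ for all $j$, then $|s_i|>c$, and $s_i$ has the sign of $\epsilon_iz_i$.
\end{itemize}
For $k\ge0$, let $\Omega^k$ be the product of the intervals $(-k-1,k+2)$ for $\epsilon_i=1$ and $[-k,k+1]$ for $\epsilon_i=-1$. A component of $d_1$ which enters or leaves $\Omega^k$ is a map $v_i$ or $h_i$ out of a cube with $|z_i|=k+1$. It vanishes by $(\dagger)$ and \eqref{Eq:Far}. So $\Omega^k$ gives a direct summand of $E_1$.

We pass from $\Omega$ to $\Omega^0$, and from $\Omega^k$ to $\Omega^{k+1}$, by adding a half-open unit interval to one factor at a time. Each added layer is the mapping cone of a map $v_i$ or $h_i$, which is an isomorphism by $(\dagger)$ and \eqref{Eq:Far}. Thus $\Omega^0$ and $\Omega$ have the same homology, and $E_1$ is the product of the summand for $\Omega^0$ with acyclic complexes.
\end{proof}

\subsection{The first page}
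We now assume the following condition on $L$.
\begin{itemize}
\item[$(*)$] Surgery along the slopes $\lambda_i+N_i\mu_i$ gives an L-space whenever each $N_i$ is either $\infty$ or an integer of sufficiently large absolute value.
\end{itemize}
It holds if $\mu\in\lL^\circ(Y)$, and it passes to sublinks. By Theorem~\ref{Thm:RR} it makes each $K_i$ Floer simple, so the coloring is defined.

\begin{prop}\label{Prop:E1}
Under $(*)$, the identity \eqref{Eq:Cocycle} holds. If $\det\Lambda\ne0$, then $(E_1,d_1)$ is the complex $\CC(\lambda)$, with direct product in place of direct sum, and $d_r=0$ for even $r$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Lem:Large} with all signs positive. Each orbit contributes $H(\widehat A(\spi_0,\{1,\dots,n\}))$ to $\hfhat$, and this group is nonzero. The surgery is an L-space, so each of these groups is one-dimensional. The same applies to sublinks. Hence $H(A(\spi,I))\cong\F[[U]]$ for all $\spi$ and $I$.

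The maps $v_i$ and $h_i$ become isomorphisms after inverting $U$. So on homology each is a power of $U$, up to a unit. The exponent does not depend on the longitudes, and it is zero exactly when the map is nonzero on $E_1$. For $I=\{i\}$, Floer simplicity of $K_i$ shows that the exponents of $v_i$ and $h_i$ are $\max(-a_i(\spi),0)$ and $\max(a_i(\spi),0)$.

The maps in different directions commute on homology, because the total differential squares to zero. As $\R^n$ is simply connected, the cubes of an orbit can be given weights $w$ so that the map from a cube $\square$ to a facet $\square'$ has exponent $w(\square)-w(\square')$. On vertices we get $w(\spi+\lambda_i)=w(\spi)-a_i(\spi)$. This proves \eqref{Eq:Cocycle}, an identity which is unaffected by a change of longitudes.

Suppose that for some $i$, both $v_i$ and $h_i$ vanish on $H(\widehat A(\spi,\{1,\dots,n\}))$. Apply Lemma~\ref{Lem:Large} with $\epsilon_i=-1$ and the other signs positive. In each orbit, $E_2$ is the homology of a complex $\F\to\F^2$. It occupies two adjacent filtration levels, so it equals $E_\infty$. Every orbit therefore contributes to $\hfhat$, and that of $\spi$ contributes dimension three. This contradicts $(*)$. The same argument applies to sublinks. So every cube of positive dimension has the weight of one of its facets, and by induction its weight is the greatest weight of its vertices. This identifies $(E_1,d_1)$.

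Finally, all the maps $v_i,h_i$ are nonzero on $H(A)$. So within an orbit, the generator for $(\spi,I)$ has parity $|I|$ plus a constant. As $d_r$ is odd and lowers $|I|$ by $r$, it vanishes for even $r$.
\end{proof}

\begin{lemma}\label{Lem:Finite}
For every $\alpha$, the group $\HH(\alpha)$ is finite dimensional and can be computed from an explicit finite subcomplex of $\CC(\alpha)$. It is unchanged if direct sum is replaced by direct product.
\end{lemma}

\begin{proof}
Translation by the $\mu_j$ has finitely many orbits on $V_\alpha$. So $a_i(g_j\xi)-a_i(\xi)$ is bounded, and only finitely many $\xi$ have all $|a_i(\xi)|$ below a given bound. Define
$$\kappa_i(\xi,I)=\begin{cases}(\xi,I\cup i)&\text{if }i\notin I\text{ and }a_i(\xi)>0,\\ (g_i^{-1}\xi,I\cup i)&\text{if }i\notin I\text{ and }a_i(\xi)<0,\\0&\text{otherwise.}\end{cases}$$
Where $|a_i|$ is large, the weight is strictly monotone in direction $i$. There $\kappa_i$ preserves the weights of cubes, and $d\kappa_i+\kappa_id=1$. So the chain map $\Pi_i=1+d\kappa_i+\kappa_id$ kills every cube on which $|a_i|$ is large, and moves the others a bounded distance.

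It follows that $\Pi=\Pi_1\cdots\Pi_n$ kills all but finitely many cubes. It is homotopic to the identity on both the sum and the product, and maps the product into the sum. The lemma follows, with $\HH(\alpha)$ isomorphic to the image of $\Pi_*$ on $H(\operatorname{im}\Pi)$.
\end{proof}

\begin{prop}\label{Prop:SS}
If $\mu\in\lL^\circ(Y)$ and $\alpha\notin\bB$, there is a spectral sequence with $E_2=\HH(\alpha)$ converging to $\hfhat(Y(\alpha))$. The differential $d_r$ raises degree by $r$, and vanishes for even $r$.
\end{prop}

\begin{proof}
Passing to a sublink, we may assume all $q_i>0$. As in \cite{OSRat} and \cite[Section 2.4]{RR}, $Y(\alpha)$ is an integer surgery on a link $L'$ with components $K_i\#O_i$. Here $O_i$ is a knot in a lens space of order $q_i$ whose exterior is a solid torus. If $m_i$ generates the homology of this solid torus, the exterior of $L'$ has first homology
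$$\big(H_1(Y)\oplus\textstyle\bigoplus_i\Z m_i\big)/(\mu_i-q_im_i),$$
and the longitudes are $\lambda_i'=\lambda_i+p_im_i$.

The group $\hfk(O_i)$ is supported in $q_i$ consecutive gradings. By the K\"unneth formula, the relative $\mathrm{Spin}^c$ structures of $L'$ and their coloring are $V_\alpha$ and its functions $a_i$. Surgery along $\lambda_i'+N\mu_i$ is filling along $\alpha_i+Nq_i\mu_i$. Taking $N=\infty$ fills along $\mu_i$ and adds a lens space summand. So $L'$ satisfies $(*)$, and we apply Proposition~\ref{Prop:E1} and Lemma~\ref{Lem:Finite}.
\end{proof}

\section{Exact triangles}\label{Sec:Triangles}

Throughout this section $\mu\in\lL^\circ(Y)$ is fixed, and multislopes in $\bB$ are allowed.

\subsection{An algebraic model}
Consider the free $\F[U^{\pm1}]$-module with basis $b_{\spi,I}$, and the operators
$$x_ib_{\spi,I}=b_{\spi+\mu_i,I},\quad y_ib_{\spi,I}=Ub_{\spi-\mu_i,I},\quad v_ib_{\spi,I}=b_{\spi,I\setminus i},\quad h_ib_{\spi,I}=U^{a_i(\spi)}b_{\spi+\lambda_i,I\setminus i},$$
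where $v_i=h_i=0$ if $i\notin I$. Operators with different indices commute, by \eqref{Eq:Cocycle}. Let $H(\spi,I)$ be the maximum on $\{0,1\}^I$ of the weight function $w_\spi$ for the multislope $\lambda$. We have $w_{\spi+\mu_i}(z)=w_\spi(z)-z_i$. It follows that all the operators preserve the $\F[U]$-span of the elements $U^{H(\spi,I)}b_{\spi,I}$. Let $X$ be the reduction of this span modulo $U$.

Fix $i$ and drop it from the notation. Write $X=A\oplus B$, according as $i\in I$ or $i\notin I$. On $B$ the operator $x$ is a translation of the basis, which we call $T$. On $A$ we have
\begin{equation}\label{Eq:Relations}
xy=yx=0,\qquad vx=Tv,\quad vy=0,\qquad hy=T^{-1}h,\quad hx=0 .
\end{equation}
These are the relations of Zemke's surgery algebra \cite{Zemke} modulo $U$. When $a_i$ is large, $x$ and $v$ are nonzero on basis elements of $A$, so $v$ induces an isomorphism $A[x^{-1}]\cong B$. In the same way $h$ induces $A[y^{-1}]\cong B$.

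For a slope $p/q$ with $q>0$, let $W_q$ be the $\F$-vector space with basis $\{f_k\}_{k\in\Z}$, with $Tf_k=f_{k+q}$. It is free over $\F[T^{\pm1}]$ on $f_0,\dots,f_{q-1}$. Let $\Theta\in GL_q(\F[T^{\pm1}])$ be the matrix of $f_k\mapsto f_{k+p}$, and put
$$\CC_{p/q}=\big(A^q\xrightarrow{\ v+\Theta h\ }B^q\big),\qquad \CC_\infty=B/(1+T)B,$$
with $A^q$ and $\CC_\infty$ in degree zero. The operators with other indices act on these complexes. Performing this construction in every direction gives exactly $\CC(\alpha)$: each element of $V_\alpha$ has a unique representative with $0\le k_i<q_i$, and its cubes have the same weights as those of $\spi$. We may perform the other constructions first. Then $A$ and $B$ are complexes, and the properties above still hold.

\subsection{The triangles}
The next proof is modeled on the short exact sequences of stable bundles on a nodal cubic; compare \cite{BK}.

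\begin{prop}\label{Prop:Triangle}
Let $p'/q'<p/q<p''/q''\le\infty$ be the vertices of a Farey triangle, so that $(p,q)=(p',q')+(p'',q'')$. Fix the slopes in the other directions. Then there is a long exact sequence
$$\cdots\to H^j(\CC_{p'/q'})\to H^j(\CC_{p/q})\to H^j(\CC_{p''/q''})\to H^{j+1}(\CC_{p'/q'})\to\cdots$$
\end{prop}

\begin{proof}
Let $R=\F[x,y]/(xy)$. Suppose that $P$ and $Q$ are $q\times q'$ matrices over $\F[T]$ and $\F[T^{-1}]$ respectively, that they have the same constant term $P_0$, and that $\Theta Q=P\Theta'$. Let $G$ be the matrix over $R$ which equals $P|_{T=x}$ when $y=0$, and $Q|_{T^{-1}=y}$ when $x=0$. By \eqref{Eq:Relations}, $vG=Pv$ and $hG=Qh$. So $(G,P)$ is a chain map $\CC_{p'/q'}\to\CC_{p/q}$.

First suppose $q''=0$, so that $q=q'=1$ and $p=p'+1$. Take $P=1+T$ and $Q=1+T^{-1}$, so $G=1+x+y$. The kernel and cokernel of $G$ on $A$ are modules over $R/(G)\cong\F\times\F$. Each is therefore the direct sum of its localizations at $x$ and at $y$. Since $1+T$ is injective on $B$, the chain map is injective, and its cokernel is the sum map $\CC_\infty\oplus\CC_\infty\to\CC_\infty$. This is quasi-isomorphic to $\CC_\infty$, as required.

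Now suppose $q''>0$. Put $t=kq'-k'q$, and define $W_{q'}\to W_q$ by
$$Pf_{k'}=\sum_{k:\ -q'<t\le q}f_k,\qquad Qf_{k'}=\sum_{k:\ -q'\le t<q}f_k .$$
Both maps commute with $T$. Adding $(p',p)$ to $(k',k)$ increases $t$ by one, so $\Theta Q=P\Theta'$. If $0\le k'<q'$, then $Pf_{k'}$ involves only $k\ge0$ and $Qf_{k'}$ only $k<q$. The two sums agree in the range $0\le k<q$, where both are given by $-q'<t<q$. So we obtain a chain map. The same formulas give $P_2,Q_2,G_2$ and a chain map $\CC_{p/q}\to\CC_{p''/q''}$. We show that these two maps form a short exact sequence.

Consider first
\begin{equation}\label{Eq:W}
0\to W_{q'}\xrightarrow{P}W_q\xrightarrow{P_2}W_{q''}\to0 .
\end{equation}
For small $\epsilon>0$, represent the basis elements of the three spaces by the closed intervals between consecutive points of $\frac1{q'}\Z$, of $\frac1q\Z-\epsilon$, and of $\frac1{q''}\Z-2\epsilon$. Each map sends an interval to the sum of the intervals that meet it. Call the points of the first grid red and those of the third grid blue. Since $\lceil kq'/q\rceil+\lfloor kq''/q\rfloor=k$, each interval of the middle grid contains exactly one colored point.

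We may therefore take the colored points as the basis of $W_q$. Then $P$ sends a red interval to the sum of the colored points in it, and $P_2$ sends a point to the sum of the blue intervals containing it. A red interval and a blue interval share zero or two colored points, so $P_2P=0$. The red part of $P$ is injective, and its image consists of the sums of an even number of red points. On the span of the blue points, $P_2$ is injective, and its image consists of the sums of an even number of intervals. Finally, $P_2$ sends a red point to a single interval. These facts show that \eqref{Eq:W} is exact. This gives exactness on the $B$ terms. It also gives exactness for $Q$ and $Q_2$, which differ from $P$ and $P_2$ by the invertible shift matrices.

The matrix $P_0$ is injective: the least index occurring in $P_0f_{k'}$ is $\lfloor k'q/q'\rfloor$, which strictly increases with $k'$. The constant term of $P_2$ is the transpose of a matrix of the same kind, so it is surjective. Thus
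$$0\to R^{q'}\xrightarrow{G}R^q\xrightarrow{G_2}R^{q''}\to0$$
is a complex which is exact after inverting $x$, after inverting $y$, and modulo $(x,y)$. By Nakayama's lemma it is exact, and it splits. Tensoring with $A$ gives exactness on the $A$ terms.
\end{proof}

\subsection{Degrees}
Record a primitive vector $p_i\mu_i+q_i\lambda_i$ by an argument $\theta_i$ of the complex number $q_i+p_i\sqrt{-1}$. This identifies the universal cover of $Sl_\R(Y)$ with $\R^n$, with deck group $\pi\Z^n$. We call $\theta$ rational if it lies over $Sl(Y)$. For rational $\theta\in(-\frac\pi2,\frac\pi2]^n$ lying over $\alpha$, put $\HH^j(\theta)=\HH^j(\alpha)$. Extend this to all rational $\theta$ by the rule
$$\HH^j(\theta+\pi e_i)=\HH^{j+1}(\theta).$$

Call $[\beta,\beta']\subset\R$ a \emph{Farey interval} if it has length less than $\pi$ and the primitive vectors at its endpoints form a basis. Let $\beta''$ be the argument of their sum in this interval. Rotating the sequence of Proposition~\ref{Prop:Triangle}, we find that in each coordinate
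\begin{equation}\label{Eq:Mediant}
\HH^j(\beta)\to\HH^j(\beta'')\to\HH^j(\beta')\to\HH^{j+1}(\beta)
\end{equation}
is part of a long exact sequence, for every Farey interval.

\begin{cor}\label{Cor:Degrees}
Fix all coordinates but one. Suppose that at both endpoints of a Farey interval $[\beta,\beta']$, the group $\HH$ is supported in degrees $[a,b]$, where $a$ or $b$ may be infinite. Then at a rational $\gamma$ it is supported in degrees
\begin{enumerate}
\item $[a,b]$ if $\gamma\in[\beta,\beta']$;
\item $[a-1,b]$ if $\gamma\in[\beta,\beta+\pi]$, and $[a,b+1]$ if $\gamma\in[\beta'-\pi,\beta']$;
\item at most $b$ if $\gamma\ge\beta$, and at least $a$ if $\gamma\le\beta'$.
\end{enumerate}
\end{cor}

\begin{proof}
Every rational point of a Farey interval is reached by repeatedly taking mediants, so (1) follows from \eqref{Eq:Mediant}. The line is tiled by the Farey intervals $[\beta,\beta']+k\pi$ and $[\beta',\beta+\pi]+k\pi$. Adding $\pi$ lowers degrees by one, so (2) and (3) follow from (1).
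\end{proof}

Put $D(\theta)=|H_1(\Ybar)|\det(p_i\delta_{ij}+q_i\Lambda_{ij})$. For $\alpha\notin\bB$ we have $|D|=|H_1(Y(\alpha))|$, and $D=0$ on $\bB$.

\begin{cor}\label{Cor:Euler}
For large $N$, the group $\HH$ is concentrated in degree zero on the box $\prod_i\{N\le p_i/q_i\le N+1\}$ in $(-\frac\pi2,\frac\pi2]^n$. For every rational $\theta$ we have $\chi(\HH(\theta))=D(\theta)$.
\end{cor}

\begin{proof}
At the vertices of the box, Lemma~\ref{Lem:Large} and Proposition~\ref{Prop:E1} give one generator for each orbit, in degree zero. The first claim follows from Corollary~\ref{Cor:Degrees}(1). By \eqref{Eq:Mediant}, $\chi$ is linear in each vector $(p_i,q_i)$. So is $D$, and the two agree at the vertices of the box.
\end{proof}

\section{Regions of L-space filling slopes}\label{Sec:Regions}

\subsection{Proof of Theorem~\ref{Thm:Boxes}}
Let $M$ have one boundary torus and $b_1(M)=1$. Let $\phi$ generate $H^1(M)$, and let $\|M\|$ be its Thurston norm. Statements like the following are familiar for knots in lens spaces \cite{Hedden}.

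\begin{lemma}\label{Lem:Long}
If $\beta\in\lL(M)$ and $|\phi(\beta)|>\|M\|$, then $\beta$ is an interior point of $\lL(M)$.
\end{lemma}

\begin{proof}
Let $K\subset M(\beta)$ be the core. By the adjunction inequality \cite{Ni}, the image under $\phi$ of the support of $\hfk(K)$ has width at most $\|M\|+|\phi(\beta)|<2|\phi(\beta)|$. So in each $\mathrm{Spin}^c$ structure on $M(\beta)$, the knot Floer homology is $V_0\oplus V_1$, lying in two adjacent Alexander gradings.

The differential of the reduced knot complex over $\F[x,y]$ is then $x\partial_x+y\partial_y$ modulo $xy$, where $\partial_x$ and $\partial_y$ map between $V_0$ and $V_1$ in opposite directions. Each has homology $\F$. So they have the same rank $r$, and $\dim V_0+\dim V_1=2r+1$. The coefficient of $xy$ in $\partial^2=0$ gives $\partial_x\partial_y=\partial_y\partial_x$. These composites act on different summands, so both vanish. Hence $\dim V_0\ge 2r$ and $\dim V_1\ge2r$, which forces $r=0$. Thus $K$ is Floer simple, and Theorem~\ref{Thm:RR} applies.
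\end{proof}

Choose a norm on each $H_1(\partial_iY;\R)$. For $\alpha\in\qQ$, unit vectors representing the $\alpha_i$ form a basis of $H_1(Y;\R)$. By compactness, the dual basis vectors $\phi_i$ have Thurston norm at most a constant $c$.

Suppose $\alpha$ is rational, and let $M$ be obtained by filling all boundary tori but the $i$th. The generator $\phi$ of $H^1(M)$ restricts to $t\phi_i$ for some real $t$. Capping off a norm-minimizing surface shows that $\|M\|\le c|t|$. On the other hand $|\phi(\alpha_i)|=|t||\alpha_i|$, where $|\alpha_i|$ is the length of the primitive vector.

Let $F_i$ be the finite set of slopes on $\partial_iY$ of length at most $c$. By Lemma~\ref{Lem:Long}, any endpoint or isolated point of $\lL(M)$ on the $i$th side of $\qQ$ lies in $F_i$. So on every rational segment in $\qQ$ parallel to the $i$th axis, $\lL(Y)$ is closed and its boundary lies in $F_i$. Cut the sides at the sets $F_i$. Moving one coordinate at a time, we see that if one rational point of an open cell lies in $\lL(Y)$, then every rational point of its closure does. \qed

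\subsection{The degree zero locus}
Let $\uU\subset\R^n$ be the largest open set at whose rational points $\HH$ is concentrated in degree zero. Let $\widetilde\lL^\circ\subset\R^n$ be the preimage of $\lL^\circ(Y)$.

\begin{lemma}\label{Lem:U}
Every rational point of $\uU$ lies over $\rR(Y,\mu)$, and $\uU\subset\widetilde\lL^\circ$.
\end{lemma}

\begin{proof}
By Corollary~\ref{Cor:Euler}, $D=\dim\HH\ge0$ on $\uU$. In local affine coordinates, $D$ is a positive multiple of a nonzero polynomial which is affine in each variable. Such a polynomial is harmonic, so it cannot vanish at a local minimum. Hence $D>0$ on $\uU$, which proves the first claim. The second follows from Proposition~\ref{Prop:SS}.
\end{proof}

\begin{lemma}\label{Lem:Spread}
Let $\qQ\subset\R^n$ be a box whose interior meets $\uU$ and whose rational points all lie over $\lL(Y)$. Then $\HH$ is concentrated in degree zero at every rational point of $\qQ$.
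\end{lemma}

\begin{proof}
The function $D$ has no rational zero on $\qQ$. It is linear with rational coefficients in each vector, so it cannot change sign along a rational coordinate segment. Hence $D>0$ at the rational points of $\qQ$. In particular, the sides $\qQ_i$ have length at most $\pi$.

Choose a product $J_1\times\dots\times J_n$ of Farey intervals in $\qQ\cap\uU$. Suppose inductively that the conclusion holds on $\qQ_1\times\dots\times\qQ_{i-1}\times J_i\times\dots\times J_n$, and enlarge $J_i$ to $\qQ_i$. At each new rational point, Corollary~\ref{Cor:Degrees}(2) shows that $\HH$ is supported in degrees $\{-1,0\}$ or $\{0,1\}$. So the spectral sequence of Proposition~\ref{Prop:SS} collapses. As the filling is an L-space, $\dim\HH=D=\chi(\HH)$. Thus the group in odd degree vanishes.
\end{proof}

It follows that $\uU$ is open and closed in $\widetilde\lL^\circ$. By Corollary~\ref{Cor:Euler}, every neighborhood of the lift $(\frac\pi2,\dots,\frac\pi2)$ of $\mu$ meets $\uU$. So the component $\widetilde\cC$ of $\widetilde\lL^\circ$ through this point satisfies
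\begin{equation}\label{Eq:CinU}
\widetilde\cC\subset\uU .
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Main}}
Part (1) is Proposition~\ref{Prop:SS}. By \eqref{Eq:CinU} and Lemma~\ref{Lem:U}, we have $\cC\subset\rR^\circ\subset\lL^\circ$, so $\cC$ is a component of $\rR^\circ$. Let $\alpha\in\overline\cC\setminus\bB$ be rational. By Theorem~\ref{Thm:Boxes}, it belongs to a closed box whose interior meets $\cC$ and whose rational points lie in $\lL(Y)$. Lemma~\ref{Lem:Spread} shows that $\alpha\in\rR$. This proves (2).

For (3), suppose $\alpha$ agrees with a point of $\cC$ outside the first two coordinates. Since $\cC$ is open, there are Farey intervals $J_1,J_2$ with $J_1\times J_2\times\{(\theta_3,\dots,\theta_n)\}\subset\widetilde\cC$, where the $\theta_i$ lift the $\alpha_i$. Two applications of Corollary~\ref{Cor:Degrees}(2) show that at a suitable lift of $\alpha$, the group $\HH$ is supported in degrees $[-2,0]$. Then $d_r=0$ for $r\ge3$, and $d_2=0$ by Proposition~\ref{Prop:SS}. For $n=1$ one application suffices. \qed

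\subsection{Proof of Theorem~\ref{Thm:Convex}}
Choose $\mu$ in the image of the given component. After a deck transformation, we may assume that this component is the one in \eqref{Eq:CinU}. Choose a product of Farey intervals in $\uU$ lying strictly below $\theta$ in every coordinate, and another lying strictly above $\theta'$.

Apply Corollary~\ref{Cor:Degrees}(3) in each coordinate in turn. The first product shows that $\HH$ is supported in degrees $\le0$ at all rational points near the box $[\theta,\theta']$. The second shows that it is supported in degrees $\ge0$ there. So $[\theta,\theta']\subset\uU\subset\widetilde\lL^\circ$. The box is connected, so it lies in $\widetilde\cC$. \qed

\subsection{Two boundary tori}
For $n=2$ the test needs no linear algebra. Suppose $\alpha\notin\bB$ and $q_1,q_2>0$, so that $V_\alpha$ is a union of weighted square grids. A \emph{peak} is a finite set of vertices of equal weight, connected through shared squares, such that every other vertex sharing a square with it has smaller weight. A \emph{pit} is a set of vertices of equal weight, connected through edges, such that every other vertex joined to it by an edge has greater weight.

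\begin{cor}
If there are $m$ peaks and pits in all, then $\dim\hfhat(Y(\alpha))=2m-D(\alpha)$. So $Y(\alpha)$ is an L-space if and only if $m=\max(D(\alpha),0)$.
\end{cor}

\begin{proof}
If a cycle contains a square, it contains all four squares around each vertex of greatest weight in that square. So the peaks give a basis of $\HH^0$. In $\HH^2$, an edge identifies its endpoints if they have equal weight, and otherwise kills the one of greater weight. So the pits give a basis of $\HH^2$. Now use Corollary~\ref{Cor:Euler} and Theorem~\ref{Thm:Main}(3).
\end{proof}

\section{The Borromean rings and mutation}\label{Sec:Examples}

\subsection{Proof of Theorem~\ref{Thm:Borromean}}
Let $m_i,l_i$ be the standard meridians and longitudes, and let $u_i$ be the coordinate of the slope $m_i+u_il_i$. The fillings with $u\in\{0,1\}^3$ are $S^3$ and the Poincar\'e sphere. So $\lL(Y)$ contains the rational points of $[0,1]^3$, and by amphichirality those of $[-1,0]^3$. The filling $u=(2,2,2)$ is a nontrivial surgery on a knot with Alexander polynomial $4t-7+4t^{-1}$, so it is not an L-space \cite{OSLens}.

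Now reparametrize the boundary by $m_i\mapsto m_i-l_i$, $l_i\mapsto l_i$. The $l_i$ are null-homologous, so the map to $H_1(Y)$ is unchanged. The new L-space region is the translate of the old one by $(1,1,1)$. It contains the rational points of $[0,1]^3$, and also $u=(2,2,2)$. This proves (1).

For (2), take $\mu_i=2m_i+l_i$ and $\lambda_i=-m_i$. Performing $2$-surgery on two components turns the third into a null-homologous knot of genus one in $\mathbb{RP}^3\#\mathbb{RP}^3$, with an L-space $1$-surgery. All four $\mathrm{Spin}^c$ structures are self-conjugate. By \cite[Section 3.1]{RR}, in each of them the knot Floer homology is that of the unknot or of the right-handed trefoil. The sum of the four Euler characteristics is the Alexander polynomial
$$4\big(1+\tfrac14(t-2+t^{-1})\big)=3+(t-1+t^{-1}),$$
so the trefoil occurs exactly once.

Hence, in suitable coordinates $s$ on $\sS\cong\Z^3$, the set $S_i$ is $\{s_i=0,1\}$ for three of the classes of the other two coordinates modulo $2$, and is $\{s_i=-1,2\}$ for the fourth. So $a_i(s)=\lfloor s_i/2\rfloor$, except in the fourth class, where it is larger by one for odd $s_i$ and smaller by one for even $s_i$. The identity \eqref{Eq:Cocycle} forces the exceptional class to be (odd, odd) for all $i$, or (even, even) for all $i$.

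The $(-1,-1,-1)$-surgery is $\alpha_i=\mu_i+3\lambda_i$, for which $D=-1$. Let $f$ be a function with $f(z+1)-f(z)=\lceil z/2\rceil-\lfloor z/3\rfloor$. It is constant on $[-5,-1]$. In the two cases, the weight function is, up to a constant,
$$\sum_if(z_i)+\mathbf 1_{\{\text{all }z_i\text{ odd}\}}\qquad\text{or}\qquad\sum_if(z_i)-\mathbf 1_{\{\text{all }z_i\text{ even}\}}.$$
In the first case, the eight cubes around $(-3,-3,-3)$ form a cycle in degree zero. As $\chi=-1$, we get $\dim\HH\ge3$. In the second case, the eight vertices in $\{-4,-2\}^3$ are strict local minima, so $\dim\HH^3\ge8$. In either case $\alpha\notin\rR(Y,\mu)$, although $Y(\alpha)$ is the Poincar\'e sphere. \qed

\subsection{Proof of Theorem~\ref{Thm:Mutation}}
Let $\Gamma\subset S^2\subset S^3$ be a simple planar graph. Its \emph{flat augmented chainmail link} $L_\Gamma$ has a circle bounding a disk in $S^2$ around each vertex. For each edge it has a circle perpendicular to $S^2$, which runs along that edge and pierces the two disks at its ends.

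Agol \cite[Theorem 4.2]{Agol} proved that surgery on $L_\Gamma$ gives an L-space if the vertex coefficients are large positive integers and the edge coefficients are large negative integers. A unit box with such vertices misses $\bB$, by diagonal dominance, so its interior lies in $\lL^\circ$. Thus the exteriors of the links for two embeddings of one graph have a common interior multislope. They are linked if the graph is connected.

Let $F\subset M$ be the mutation surface. We present $M$ as surgery on some $L_\Gamma$ using the tangle calculus of Matveev and Polyak \cite{MP}, as in \cite[Section 2.1]{Agol}, while keeping track of $F$. Slice $S^3$ by parallel spheres perpendicular to $S^2$. Suppose that one of them misses the edge circles and bisects exactly $g$ vertex disks, whose boundaries have coefficient zero. Tubing it along these circles gives a closed surface of genus $g$ in the surgered manifold.

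A slab in which $g$ lower half-disks are joined to $g$ upper half-disks by parallel edges with coefficient zero represents the product cobordism \cite{MP}. In it, the Lickorish twist curves appear as meridians of the vertex circles, meridians of the edge circles, and edge circles joining neighboring half-disks. So stacking such slabs, with $\pm1$-surgeries on these curves, realizes every mapping class. Adding a half-disk which meets no edge adds a one-handle, so we can also realize handlebodies and compression bodies.

Take a Heegaard splitting of each side of $F$, stack the pieces, and blow down the meridians. This presents $M$ as surgery on some $L_\Gamma$, with $F$ the tubed sphere $\Sigma$ through two vertex disks $\Delta_1,\Delta_2$. By adding edges disjoint from $\Sigma$, with coefficient $\infty$, we may assume that $\Gamma$ is connected.

Rotate one of the balls bounded by $\Sigma$ by $\pi$, about an axis in $S^2$ which passes through both $\Delta_1$ and $\Delta_2$. This preserves each of the two arcs in the ball and reverses its direction. It turns $L_\Gamma$ into $L_{\Gamma'}$, where $\Gamma'$ is another embedding of the same graph. On $F$ it is an involution with six fixed points, so it is the hyperelliptic involution. Hence the same surgery on $L_{\Gamma'}$ gives $M'$. Reverse all orientations in the rotated ball. Then the two links have the same linking numbers.

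To compare the torsions we use Conway's argument for mutation invariance. Write $L_\Gamma=S\cup T$ and $L_{\Gamma'}=S\cup T'$, regarding each tangle as two parallel oriented strands together with closed components. In the $U_q(\mathfrak{gl}(1|1))$ model for the multivariable Conway function $\nabla$ \cite{Viro}, such a tangle gives an element of a two-dimensional algebra, spanned by the identity and the full twist $\sigma^2$. So there are rational functions $c_0(T)$ and $c_1(T)$ such that, for all $S$,
$$\nabla(S\cup T)=c_0(T)\,\nabla(S\cup1)+c_1(T)\,\nabla(S\cup\sigma^2).$$
We have $\nabla=0$ for the two-component unlink and $\nabla=\pm1$ for a Hopf link. Taking $S=1$ and $S=\sigma^{-2}$ therefore expresses $c_1$ and $c_0$ in terms of $\nabla(1\cup T)$ and $\nabla(\sigma^{-2}\cup T)$. Replacing $T$ by $T'$ in these two links only reverses the orientations of all components, which preserves $\nabla$. Thus $\nabla(L_\Gamma)=\nabla(L_{\Gamma'})$, and the exteriors have the same Turaev torsion. By Proposition~\ref{Prop:Linked}, they have the same coloring at their common interior multislope.

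Finally, the exteriors of the Kinoshita--Terasaka and Conway knots are related by a sequence of genus two mutations \cite{Ruberman}. The surfaces separate $S^3$, so they also separate the zero-surgeries. The knots have genus two and three, so the zero-surgeries have different $\mathrm{Spin}^c$-graded Floer homology \cite{OSGen,Clarkson}. Applying the construction to a mutation in the sequence which changes the Floer homology proves the last assertion. \qed

\end{document}
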